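# ST as a product, one variable at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blomet and Égré proved that an inference is valid in the strict-tolerant logic ST exactly when it factors, through a single formula, into a K₃-valid inference followed by an LP-valid one. We give a short proof by induction on the number of variables in the premises. The induction step is one three-term formula, and one check establishes both factors. The proof uses no normal form, no amalgamation of valuations and no proof calculus. We also prove the companion theorem for TS, and obtain Milne's interpolation theorem by adding one case to the induction.

## 1. The theorems and their known proofs

Formulas are built from infinitely many variables and the constants ⊤, ⊥, λ by means of ¬, ∧, ∨. A *valuation* $v$ gives each variable a value in $\{0,\tfrac12,1\}$. It extends to all formulas by the strong Kleene rules:

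$$v(\top)=1,\qquad v(\bot)=0,\qquad v(\lambda)=\tfrac12,\qquad v(\neg A)=1-v(A),$$

$$v(A\wedge B)=\min(v(A),v(B)),\qquad v(A\vee B)=\max(v(A),v(B)).$$

Throughout, Γ and Δ are finite, possibly empty, sets of formulas. For each logic L below, $\Gamma\models_{\mathrm L}\Delta$ means that no valuation is a countermodel of the kind shown.

| L | every member of Γ has value | every member of Δ has value |
|---|---|---|
| K₃ | 1 | 0 or ½ |
| LP | ½ or 1 | 0 |
| ST | 1 | 0 |
| TS | ½ or 1 | 0 or ½ |

The main results of Blomet and Égré [1, Theorems 3.1 and 3.2] are the following.

**Theorem 1 (ST is the relational product of K₃ and LP).** *$\Gamma\models_{\mathrm{ST}}\Delta$ if and only if there is a formula $\varphi$ such that $\Gamma\models_{\mathrm K_3}\varphi$ and $\varphi\models_{\mathrm{LP}}\Delta$.*

**Theorem 2 (TS is the relational sum of LP and K₃).** *$\Gamma\models_{\mathrm{TS}}\Delta$ if and only if, for every formula $\varphi$, either $\Gamma\models_{\mathrm{LP}}\varphi$ or $\varphi\models_{\mathrm K_3}\Delta$.*

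The substantial part is the existence of $\varphi$ in Theorem 1.

### Previous proofs

The proofs I know of follow one of two methods.

- **Normal forms.** Blomet and Égré take for $\varphi$ a disjunctive normal form of $\bigwedge\Gamma$, with one disjunct for each three-valued model of Γ. They prove it K₃-equivalent to $\bigwedge\Gamma$. They then exclude an LP-countermodel by amalgamating it with a model of Γ. As they note [1, §8.1], Milne [2] had used the same construction, restricted to shared variables, for classically valid inferences without constants. Blomet [3] extends Milne's result to other truth tables, again without constants.
- **Analysis of derivations.** Přenosil [4] obtains Milne's result from a generalized cut-elimination theorem. Milne [5] obtains a first-order version by analysing tableaux. These results concern classical logic, so their languages do not contain λ.

The first method is the simpler, and [1] is the only proof I know of Theorem 1 as stated. There is also a short argument for factoring in the opposite order, LP followed by K₃ ([1, §6]; see also [6]). That is a different statement, and the resulting characterization of ST is false when λ is present.

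### What is new

The contribution is the proof of Theorem 1 in Section 2. It substitutes ⊤ and ⊥ for a variable $p$, solves the two smaller problems, and joins their solutions $\varphi_1,\varphi_0$ by

$$(p\wedge\varphi_1)\vee(\neg p\wedge\varphi_0)\vee(\varphi_1\wedge\varphi_0).$$

This expression is not new. It is the Boole–Shannon expansion with the *consensus term* of Blake, Samson–Mills and Quine. In switching theory it is the hazard-free multiplexer, and is used recursively to build hazard-free circuits; see Jukna [7]. To my knowledge it has not been applied to Theorem 1 or to Milne's theorem.

No result from the literature is assumed below.

## 2. Proof of the product theorem

Write $v[p:=i]$ for the valuation that gives $p$ the value $i$ and otherwise agrees with $v$. The only lemma is Kleene's observation that his tables are regular [8, §64].

**Lemma.** *If $v(A)$ is 0 or 1, then this value is unchanged when variables of value ½ are given other values.*

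*Proof.* Induct on $A$. Variables, constants and negations are immediate. If a conjunction has value 1, both conjuncts have value 1. If it has value 0, some conjunct has value 0. These values persist by the induction hypothesis, and hence so does the value of the conjunction. Disjunction is dual. ∎

Say that $v$ *verifies* Γ if it gives every member of Γ the value 1, and *falsifies* Δ if it gives every member of Δ the value 0. By definition, the two conditions on $\varphi$ in Theorem 1 say:

> $v(\varphi)=1$ whenever $v$ verifies Γ, and $v(\varphi)=0$ whenever $v$ falsifies Δ.

Call such a formula a *separator* of (Γ, Δ).

**Proof of Theorem 1.** If a separator exists, no valuation both verifies Γ and falsifies Δ, so $\Gamma\models_{\mathrm{ST}}\Delta$. Conversely, assume $\Gamma\models_{\mathrm{ST}}\Delta$, and induct on the number of variables in Γ.

If Γ has no variables, then either no valuation verifies it or every valuation does. In the first case ⊥ is a separator. In the second, no valuation falsifies Δ, so ⊤ is a separator.

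Otherwise let $p$ occur in Γ. Form $\Gamma_1,\Delta_1$ by replacing $p$ with ⊤, and $\Gamma_0,\Delta_0$ by replacing it with ⊥. Evaluating $\Gamma_i,\Delta_i$ at $v$ amounts to evaluating Γ, Δ at $v[p:=i]$. Hence $\Gamma_i\models_{\mathrm{ST}}\Delta_i$, and by induction $(\Gamma_i,\Delta_i)$ has a separator $\varphi_i$. Put

$$\varphi=(p\wedge\varphi_1)\vee(\neg p\wedge\varphi_0)\vee(\varphi_1\wedge\varphi_0).\tag{$*$}$$

Suppose $v$ verifies Γ.

- If $v(p)=i\in\{0,1\}$, then $v$ verifies $\Gamma_i$, so $(*)$ gives $v(\varphi)=v(\varphi_i)=1$.
- If $v(p)=\tfrac12$, then by the Lemma $v$ verifies both $\Gamma_0$ and $\Gamma_1$. So $v(\varphi_0)=v(\varphi_1)=1$, and $(*)$ gives $\varphi$ this common value.

The same two lines, with "falsifies Δ" in place of "verifies Γ" and resulting value 0 in place of 1, show that $v(\varphi)=0$ whenever $v$ falsifies Δ. So $\varphi$ is a separator. ∎

**Example.** The running example of [1] is
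$$p\vee(q\wedge\neg q)\ \models_{\mathrm{ST}}\ p\wedge(q\vee\neg q).$$
With ⊤ in place of $p$, the formula $\varphi_1=\top$ is a separator. With ⊥ in place of $p$, so is $\varphi_0=\bot$. Then $(*)$ simplifies to $p$.

## 3. Proof of the sum theorem

This is the argument of [1, §5], included for completeness. The only change is that the Lemma above replaces the two additional lemmas used there.

**Proof of Theorem 2.** Suppose that for some $\varphi$ there are countermodels $v$ to $\Gamma\models_{\mathrm{LP}}\varphi$ and $w$ to $\varphi\models_{\mathrm K_3}\Delta$. Let $h$ give every variable the value ½. By the Lemma, a member of Γ with value 0 at $h$ would have value 0 at $v$, and a member of Δ with value 1 at $h$ would have value 1 at $w$. Neither is possible, so $h$ is a countermodel to $\Gamma\models_{\mathrm{TS}}\Delta$.

Conversely, let $v$ be a countermodel to $\Gamma\models_{\mathrm{TS}}\Delta$, and let $q$ be a variable not occurring in $\Gamma\cup\Delta$. Then $v[q:=0]$ is a countermodel to $\Gamma\models_{\mathrm{LP}}q$, and $v[q:=1]$ is a countermodel to $q\models_{\mathrm K_3}\Delta$. So both alternatives fail for $\varphi=q$. ∎

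Both theorems are now proved.

## 4. Comparison with the normal-form proof

Both proofs of Theorem 1 use Kleene's regularity lemma. They differ in what comes after it.

| | Blomet–Égré [1, §4] | Section 2 |
|---|---|---|
| Construction | A conjunction of literals for each three-valued model of Γ, then their disjunction (Definitions 4.3, 4.4) | Recursion on the single formula $(*)$ |
| Auxiliary result | The normal form is K₃-equivalent to $\bigwedge\Gamma$ (Lemmas 4.2, 4.3) | None |
| LP factor | Assume a countermodel, select a disjunct it does not falsify, build a valuation amalgamating the two, and derive a contradiction | The same check as for the K₃ factor |
| Empty or unsatisfiable Γ | Treated separately | Covered by the induction |

The saving is structural. The normal form is designed to make the K₃ factor evident, so the LP factor needs an argument of its own, relating a countermodel to a model of Γ. The formula $(*)$ treats the values 0 and 1 alike. It selects $\varphi_i$ when $p$ has the classical value $i$, and it returns the common value when $\varphi_0$ and $\varphi_1$ agree. Thus the hardest step of the earlier proof becomes a repetition of the easy one. The cost is an induction on the number of variables, with ⊤ or ⊥ as its base case.

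Unlike the proofs in [4, 5], this one needs no calculus, no completeness theorem and no analysis of derivations.

The extra information supplied by the normal-form proof is also retained. Once an order for eliminating variables is fixed, our separator depends only on Γ, and it does not contain λ. If a separator K₃-equivalent to $\bigwedge\Gamma$ is wanted, $\varphi\wedge\bigwedge\Gamma$ is one.

## 5. Interpolation

One more case in the induction removes the variables that Γ and Δ do not share.

**Corollary.** *If $\Gamma\models_{\mathrm{ST}}\Delta$, then (Γ, Δ) has a λ-free separator all of whose variables occur in both Γ and Δ.*

*Proof.* Follow the proof of Theorem 1, but use $\varphi=\varphi_0\vee\varphi_1$ instead of $(*)$ when $p$ does not occur in Δ. If $v$ verifies Γ, then as before it verifies $\Gamma_0$ or $\Gamma_1$, so $v(\varphi)=1$. If $v$ falsifies $\Delta=\Delta_0=\Delta_1$, then $v(\varphi_0)=v(\varphi_1)=0$, so $v(\varphi)=0$. A variable now enters the separator only if it occurs on both sides. ∎

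This contains Milne's theorem [2]: *if $A$ and $B$ are constant-free, $A$ classically entails $B$, $A$ is satisfiable and $B$ is not a tautology, then $A\models_{\mathrm K_3}\varphi$ and $\varphi\models_{\mathrm{LP}}B$ for some constant-free $\varphi$ in their shared variables.*

Indeed $A\models_{\mathrm{ST}}B$, since by the Lemma an ST-countermodel would become a classical one on changing every variable of value ½ to 1. Take the separator given by the Corollary. The usual rules for simplifying ⊤ and ⊥ preserve all three values, and reduce it to ⊤, ⊥ or a constant-free formula. The hypotheses force it to take both the values 1 and 0, so only the last case can occur.
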